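\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\alt}{{\rm alt}}

\begin{document}

\begin{center}
{\Large \bf Connectivity Preserving Spanning Trees and \\[2mm] Orientations in $k$-Connected Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract:}
We prove that for every $k \geq 1$ there is a constant $C_k$ with the following property.
Every connected graph $G$ has a spanning tree $T$ which, simultaneously for all sets $S$ of fewer than $k$
vertices, contains at most a $C_k/\lambda(G-S)$ fraction of every edge-cut of $G-S$,
where $\lambda$ denotes edge-connectivity.
The case $k=1$ is the recent strong thin tree theorem, which we use as a black box.
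It follows that if all the graphs $G-S$ are highly edge-connected, then $G-E(T)$ is $k$-connected,
even when the connectivity of $G$ is exactly $k$.
We extend this to edge-disjoint spanning trees and spanning closed trails under a weaker condition,
which large $k$-connected Dirac graphs satisfy.
We also prove that every graph $G$ has an orientation $D$ such that $D-S$ has arc-connectivity at least
$(\lambda(G-S)-C_k)/2$ for all such $S$.
Thus Frank's conjectured characterization of the graphs with a $k$-connected orientation,
which is false for $k \geq 3$, is correct up to an additive error depending only on $k$.

\section{Introduction}

All graphs here are finite and loopless, and they may have parallel edges unless they are called simple.
We write $G-S$ and $G-F$ for the results of deleting a vertex set $S$ and an edge set $F$ from $G$,
and $\delta(G)$ for the minimum degree.
For disjoint vertex sets $A$ and $B$, let $e_G(A,B)$ be the number of edges of $G$ joining $A$ to $B$.
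A {\it separation} of $G$ is a triple $(A,S,B)$ of disjoint sets with union $V(G)$ in which $A$ and $B$
are nonempty. Its {\it order} is $|S|$.
The edge-connectivity of a graph $G$ with at least two vertices is denoted by $\lambda(G)$,
so $\lambda(G-S)$ is the least value of $e_G(A,B)$ over the separations with middle set $S$.
The arc-connectivity of a digraph $D$ is denoted by $\lambda(D)$.
Whenever we write $\lambda(G-S)$ or $\lambda(D-S)$, at least two vertices are assumed to remain.
A graph (respectively, digraph) is $k$-connected if it has more than $k$ vertices and
stays connected (respectively, strongly connected) when fewer than $k$ vertices are deleted.
A {\it spanning closed trail} is a connected spanning subgraph with all degrees even;
it is a Hamiltonian cycle when all its degrees are two.

In 1974, Mader \cite{M} proved that every simple $k$-connected graph with minimum degree at least $k+2$
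has a cycle whose edges can be deleted without losing $k$-connectivity.
Clay and Jord\'{a}n \cite{CJ} recently proved that minimum degree $k+m-1$ gives the same conclusion for a copy of
any prescribed tree of order $m$.
In 2023, Hasunuma showed that in Dirac graphs the deleted subgraph can be spanning.

\begin{theorem} {\rm (Hasunuma \cite{H})} \label{H}
Let $k \geq 2$, and let $G$ be a simple $k$-connected graph of order $n \geq 6k+12$ with
$\delta(G) \geq \frac{n}{2}$.
Then $G-E(H)$ is $k$-connected for some Hamiltonian cycle $H$ of $G$.
\end{theorem}

Theorem \ref{H} loses no connectivity, but it needs a very dense graph.
For general graphs, Kriesell conjectured that sufficiently high connectivity allows one to delete
a spanning tree and keep $k$-connectivity. Thomassen conjectured that it also gives a $k$-connected orientation.
Both conjectures were settled in 2024 by means of rigidity theory.

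\begin{theorem} {\rm (Garamv\"{o}lgyi, Jord\'{a}n, Kir\'{a}ly, Vill\'{a}nyi \cite{GJKV})} \label{GJKV}
Every $(k^2+3k+5)$-connected graph $G$ has a spanning tree $T$ such that $G-E(T)$ is $k$-connected.
Every $320k^2$-connected graph has a $k$-connected orientation.
\end{theorem}

Bai, Bang-Jensen and Yan \cite{BBY} have since improved these bounds.
Results of this kind need no density, but they give up vertex-connectivity, and they say nothing about a graph
whose connectivity is exactly $k$.

For orientations, the expected lossless statement was formulated by Frank \cite{F}.
Nash-Williams \cite{N} had shown that every graph $G$ has an orientation $D$ with
$\lambda(D) = \lfloor \lambda(G)/2 \rfloor$.
Frank conjectured that a graph $G$ with more than $k$ vertices has a $k$-connected orientation if and only if
\begin{equation} \label{frank}
\lambda(G-S) \geq 2(k-|S|) \quad \mbox{for every $S \subseteq V(G)$ with $|S|<k$.}
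\end{equation}
This condition is necessary, and Thomassen \cite{T} proved it sufficient for $k=2$.
For $k \geq 3$, Durand de Gevigney \cite{DG} disproved the conjecture and showed that the decision problem is NP-complete.
To our knowledge, it has been open for $k \geq 3$ whether the condition becomes sufficient when the right-hand side of
(\ref{frank}) is replaced by some larger function of $k$.

We show that, for both problems, vertex-connectivity beyond $k$ is unnecessary:
high edge-connectivity of the graphs $G-S$ is enough.
The only external result used in the proofs is the following theorem from a 2026 preprint.
It settles the strong form of Goddyn's thin tree conjecture, and it builds on work of Anari and Oveis Gharan \cite{AO}.

\begin{theorem} {\rm (OpenAI \cite[Theorem 1.1]{O1})} \label{O}
There is an absolute constant $\tau$ such that, for every integer $m \geq 1$, every $m$-edge-connected graph $G$ with at least
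two vertices has a spanning tree $T$ with
$$e_T(X,V(G) \setminus X) \leq \frac{\tau}{m}\, e_G(X,V(G) \setminus X) \quad \mbox{for all } X \subseteq V(G).$$
\end{theorem}

We take $\tau$ to be a positive integer and put
$$C_k = (4\tau)^k\, k! \qquad (k \geq 0).$$

Theorem \ref{O} by itself does not protect vertex-connectivity.
An edge-cut of $G-S$ may be a tiny part of every edge-cut of $G$ containing it,
because the latter also count edges incident with $S$.
Our first result shows that a single tree can nevertheless be thin in all the graphs $G-S$ at once,
each at the rate given by its own edge-connectivity.

\begin{theorem} \label{main1}
For any $k \geq 1$, every connected graph $G$ has a spanning tree $T$ such that
$$\lambda(G-S)\, e_T(A,B) \leq C_k\, e_G(A,B)$$
for every separation $(A,S,B)$ of order less than $k$.
\end{theorem}

\begin{corollary} \label{cor1}
For any $k \geq 1$, every connected graph $G$ has a spanning tree $T$ such that
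$$\lambda((G-E(T))-S) \geq \lambda(G-S)-C_k \quad \mbox{whenever } |S|<k.$$
In particular, if $|V(G)|>k$ and $\lambda(G-S) > C_k$ whenever $|S|<k$, then $G-E(T)$ is $k$-connected.
\end{corollary}

Some condition on small edge-cuts is needed.
If $G$ consists of two large complete graphs joined by $k$ independent edges, then deleting any spanning tree
lowers the connectivity.
However, small edge-cuts do no harm when the trees can avoid them.
Call an edge of $G$ {\it $(k,c)$-fragile} if it lies in an edge-cut of size less than $c$ in $G-S$
for some $S$ with $|S|<k$.

\begin{theorem} \label{main2}
Let $k,\ell \geq 1$, and let $G$ be a $k$-connected graph.
Suppose that deleting all $(k,C_k\ell)$-fragile edges from $G$ leaves a $4\tau\ell$-edge-connected graph.
Then $G$ has edge-disjoint spanning trees $T_1,T_2,\ldots,T_\ell$ such that
$G-\cup_{1 \leq i \leq \ell}E(T_i)$ is $k$-connected.
\end{theorem}

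\begin{corollary} \label{cor2}
Let $k,\ell \geq 1$, and let $G$ be a $k$-connected graph.
Suppose that deleting all $(k,2C_k\ell)$-fragile edges from $G$ leaves an $8\tau\ell$-edge-connected graph.
Then $G$ has edge-disjoint spanning closed trails $R_1,R_2,\ldots,R_\ell$ such that
$G-\cup_{1 \leq i \leq \ell}E(R_i)$ is $k$-connected.
\end{corollary}

Corollary \ref{cor2} is a counterpart of Theorem \ref{H} for graphs of arbitrary density.
We shall see that large $k$-connected Dirac graphs satisfy its hypothesis,
and that in general the closed trails cannot be replaced by Hamiltonian cycles.

Our last main result says that the orientation theorem of Nash-Williams holds, up to an additive constant,
in all the graphs $G-S$ at once.
We write $a_D(A,B)$ for the number of arcs of $D$ from $A$ to $B$.

\begin{theorem} \label{main3}
For any $k \geq 1$, every graph $G$ has an orientation $D$ such that
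$$\lambda(G-S)\, |a_D(A,B)-a_D(B,A)| \leq C_k\, e_G(A,B)$$
for every separation $(A,S,B)$ of order less than $k$. Consequently,
$$\lambda(D-S) \geq \frac{\lambda(G-S)-C_k}{2} \quad \mbox{whenever } |S|<k.$$
\end{theorem}

Every orientation satisfies $\lambda(D-S) \leq \lambda(G-S)/2$, so only the additive term can be improved.
We obtain the approximate form of Frank's conjecture.

\begin{corollary} \label{cor3}
If $|V(G)|>k$ and $\lambda(G-S) > C_k$ whenever $|S|<k$, then $G$ has a $k$-connected orientation.
\end{corollary}

The proofs rest on an ordering of $V(G)$ which passes into and out of each side of each separation of small order only rarely.
It is built by induction on $k$.
The ordering already constructed for $G-s$ tells us how to expand the vertex $s$ into a path.
When all vertices are expanded in this way, the edges at $S$ stop inflating the relevant edge-cuts, and Theorem \ref{O} becomes effective.
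Several ingredients have precedents.
Expanding vertices into paths and ordering vertices by a tour of a tree are standard devices.
Kosinas \cite{K} sorts the branches of a tree in order to handle vertex deletions in a data structure.
In the orientation step, pairing the vertices of odd degree is an idea of Nash-Williams \cite{N},
and Kir\'{a}ly and Szigeti \cite{KS} used a pairing of the edges at each vertex to handle one deleted vertex in Eulerian graphs.

The expansion is described in Section 2, and the orderings are constructed in Section 3.
Theorems \ref{main1} and \ref{main2} are proved in Section 4, and Theorem \ref{main3} in Section 5.
In Section 6 we return to Hamiltonian cycles, and Section 7 discusses what remains open.

\section{Expanding Vertices into Paths}

Let $\pi=(v_1,v_2,\ldots,v_p)$ be a finite sequence and let $A$ be a set.
The number of {\it alternations} of $\pi$ with respect to $A$ is
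$$\alt(\pi,A) = |\{\, i\ |\ 1 \leq i<p,\ \mbox{exactly one of $v_i,v_{i+1}$ belongs to $A$} \,\}|.$$
An {\it ordering} of a set is a sequence containing each of its elements exactly once.
Two facts are immediate from the definition.

\begin{itemize}
\item[(A1)] Deleting a term of $\pi$, or repeating a term next to itself, does not increase $\alt(\pi,A)$.
\item[(A2)] If $\pi$ is an ordering, then adding one element to $A$ or removing one element from $A$ changes $\alt(\pi,A)$ by at most 2.
\end{itemize}

Let $s$ be a vertex of a graph, and let $\pi_s$ be an ordering of a set containing all neighbors of $s$.
To list the edges at $s$ {\it according to $\pi_s$} means to list them as $su_1,su_2,\ldots,su_d$ so that
the vertices $u_i$ appear in the order $\pi_s$, with parallel edges consecutive.
By (A1), such a list satisfies
\begin{equation} \label{list}
\alt((u_1,u_2,\ldots,u_d),A) \leq \alt(\pi_s,A) \quad \mbox{for every set } A.
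\end{equation}

The next lemma is the only place where Theorem \ref{O} is applied.

\begin{lemma} \label{expand}
Let $m \geq 1$ be an integer, let $V$ be a finite set, and let $H$ be an $m$-edge-connected graph with $V(H) \subseteq V$ and $|V(H)| \geq 2$.
For each $s \in V$, let $\pi_s$ be an ordering of $V \setminus \{s\}$.
For disjoint sets $A,S,B$ with union $V$, put
$$\Phi(A,S,B) = \frac{\tau}{m}\, e_H(A,B) + \tau \sum_{s \in S} \alt(\pi_s,A).$$
Then there are a spanning tree $T$ of $H$ and an ordering $\sigma$ of $V(H)$ such that, for all such $A,S,B$,
$$e_T(A,B) \leq \Phi(A,S,B) \quad \mbox{and} \quad \alt(\sigma,A) \leq 2\Phi(A,S,B)+2|S|.$$
\end{lemma}

\noindent {\bf Proof:}
Define a graph $H^\ast$ as follows.
Its vertices are the pairs $(v,e)$, where $e \in E(H)$ and $v$ is an end of $e$.
For each edge $e=uv$ of $H$, join $(u,e)$ and $(v,e)$ by an edge $e^\ast$.
For each $v \in V(H)$, list the edges of $H$ at $v$ according to $\pi_v$ as $e_1,e_2,\ldots,e_d$,
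and join $(v,e_i)$ to $(v,e_{i+1})$ by $m$ parallel edges for $1 \leq i<d$.
Let $P_v = \{(v,e_1),\ldots,(v,e_d)\}$. This set is nonempty because $H$ is connected and has at least two vertices.

An edge-cut of $H^\ast$ which splits some $P_v$ contains $m$ parallel edges.
Every other edge-cut of $H^\ast$ corresponds to an edge-cut of $H$.
Hence $H^\ast$ is $m$-edge-connected.
Let $T^\ast$ be a spanning tree of $H^\ast$ given by Theorem \ref{O}.

The edges $e$ with $e^\ast \in E(T^\ast)$ form a connected spanning subgraph of $H$,
as one sees by identifying each $P_v$ to a single vertex.
Let $T$ be a spanning tree of this subgraph.
Next, let $W$ be the vertex sequence of a closed walk traversing every edge of $T^\ast$ exactly twice.
Choose a vertex $r_v \in P_v$ for each $v \in V(H)$, and let $\sigma$ order $V(H)$ by the first occurrences of the vertices $r_v$ in $W$.

Now fix $A,S,B$ and write $\Phi=\Phi(A,S,B)$. Let
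$$X = \{(v,e)\ |\ v \in A\} \cup \{(s,e)\ |\ s \in S \mbox{ and $e$ joins $s$ to a vertex of $A$}\},$$
and let $Y = V(H^\ast) \setminus X$.

\bigskip

\noindent {\bf Claim.}\
An edge $e^\ast$ joins $X$ to $Y$ if and only if $e$ joins $A$ to $B$. Moreover, $e_{T^\ast}(X,Y) \leq \Phi$.

\bigskip

\noindent {\bf Proof of Claim:}
If $e$ has one end in $A$ and the other in $A \cup S$, then both ends of $e^\ast$ are in $X$.
If $e$ has no end in $A$, then both ends of $e^\ast$ are in $Y$.
In the remaining case $e$ joins $A$ to $B$, and exactly one end of $e^\ast$ is in $X$.
This proves the first assertion.

We have $P_v \subseteq X$ for $v \in A \cap V(H)$ and $P_v \subseteq Y$ for $v \in B \cap V(H)$.
For $s \in S \cap V(H)$, by (\ref{list}), at most $\alt(\pi_s,A)$ consecutive pairs of $P_s$ have one member in $X$ and the other in $Y$.
Each such pair is joined by $m$ edges. Therefore
$$e_{H^\ast}(X,Y) \leq e_H(A,B) + m \sum_{s \in S} \alt(\pi_s,A).$$
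Multiplying by $\tau/m$ and using the choice of $T^\ast$ gives the second assertion.
$\Box$

\bigskip

By the Claim, $e_T(A,B) \leq e_{T^\ast}(X,Y) \leq \Phi$.
Let $A' = \{v \in V(H)\ |\ r_v \in X\}$. By (A1),
$$\alt(\sigma,A') \leq \alt(W,X) = 2e_{T^\ast}(X,Y) \leq 2\Phi.$$
The sets $A'$ and $A \cap V(H)$ differ only in vertices of $S$.
Thus (A2) gives $\alt(\sigma,A) \leq 2\Phi+2|S|$.
\hfill $\blacksquare$

\section{Orderings with Few Alternations}

The following proposition provides a Hamiltonian path of the complete graph on $V(G)$ which is thin with respect to all separations of
$G$ of small order. Consecutive vertices of this path need not be adjacent in $G$.

\begin{proposition} \label{order}
For any $k \geq 1$ and any graph $G$, there are an ordering $\pi$ of $V(G)$ and orderings $\pi_s$ of $V(G) \setminus \{s\}$,
one for each $s \in V(G)$, such that every separation $(A,S,B)$ of order less than $k$ satisfies
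\begin{equation} \label{local}
\lambda(G-S) \sum_{s \in S} \alt(\pi_s,A) \leq \frac{(k-1)C_{k-1}}{2}\, e_G(A,B)
\end{equation}
and
\begin{equation} \label{global}
\lambda(G-S)\, \alt(\pi,A) \leq \frac{C_k}{2}\, e_G(A,B).
\end{equation}
\end{proposition}

\noindent {\bf Proof:}
We use induction on $k$, for all graphs simultaneously.
A graph with fewer than two vertices has no separation, so assume that $|V(G)| \geq 2$.

We first choose the orderings $\pi_s$.
If $k=1$, then $S$ is empty and any choice satisfies (\ref{local}).
If $k \geq 2$, let $\pi_s$ be an ordering satisfying (\ref{global}) for the graph $G-s$ and the parameter $k-1$.
Let $(A,S,B)$ be a separation of $G$ of order less than $k$, and let $s \in S$.
Then $(A,S \setminus \{s\},B)$ is a separation of $G-s$ of order less than $k-1$,
and deleting its middle set from $G-s$ leaves $G-S$. Hence
$$\lambda(G-S)\, \alt(\pi_s,A) \leq \frac{C_{k-1}}{2}\, e_G(A,B).$$
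Summing over the at most $k-1$ vertices of $S$ gives (\ref{local}).

We next choose $\pi$.
Among the sets $S_0$ with $|S_0|<k$ and $|V(G) \setminus S_0| \geq 2$, take one which maximizes $m=\lambda(G-S_0)$.
If $m=0$, then every ordering satisfies (\ref{global}).
Suppose that $m \geq 1$, and apply Lemma \ref{expand} with $V=V(G)$, $H=G-S_0$ and the orderings $\pi_s$.
Let $\sigma$ be the resulting ordering of $V(H)$, and let $\pi$ consist of $\sigma$ followed by the vertices of $S_0$ in any order.

Let $(A,S,B)$ be a separation of order less than $k$, and write $c=\lambda(G-S)$.
We have $c \leq m$ by the choice of $S_0$, and clearly $c \leq e_G(A,B)$.
From $c \leq m$, $e_H(A,B) \leq e_G(A,B)$ and (\ref{local}), we obtain
\begin{equation} \label{phi}
c\,\Phi(A,S,B) \leq \left( \tau + \frac{\tau(k-1)C_{k-1}}{2} \right) e_G(A,B).
\end{equation}
Appending $S_0$ creates at most $k-1$ alternations, so
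$$\alt(\pi,A) \leq \alt(\sigma,A)+(k-1) \leq 2\Phi(A,S,B)+3(k-1).$$
Multiplying by $c$ and using (\ref{phi}) and $c \leq e_G(A,B)$, we see that (\ref{global}) follows from
\begin{equation} \label{const}
2\tau+\tau(k-1)C_{k-1}+3(k-1) \leq \frac{C_k}{2}.
\end{equation}
Since $C_k/2=2\tau kC_{k-1}$, inequality (\ref{const}) is equivalent to
$2\tau+3(k-1) \leq \tau(k+1)C_{k-1}$.
This holds with equality for $k=1$, as $C_0=1$, and it holds for $k \geq 2$ because then $C_{k-1} \geq 4$.
\hfill $\blacksquare$

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

\noindent {\bf Proof of Theorem \ref{main1}:}
We may assume that $|V(G)| \geq 2$.
Choose the orderings $\pi_s$, the set $S_0$ and the number $m$ as in the proof of Proposition \ref{order}.
Since $G$ is connected, $m \geq 1$.
Let $T_0$ be the spanning tree of $G-S_0$ given by Lemma \ref{expand}.
Extend $T_0$ to a spanning tree $T$ of $G$ by adding $|S_0| \leq k-1$ edges.

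Let $(A,S,B)$ be a separation of order less than $k$, and write $c=\lambda(G-S)$.
Then $e_T(A,B) \leq \Phi(A,S,B)+k-1$. By (\ref{phi}), (\ref{const}) and $c \leq e_G(A,B)$,
$$c\, e_T(A,B) \leq \left( \tau + \frac{\tau(k-1)C_{k-1}}{2}+k-1 \right) e_G(A,B) \leq C_k\, e_G(A,B).$$
\hfill $\blacksquare$

\bigskip

\noindent {\bf Proof of Corollary \ref{cor1}:}
Take $T$ from Theorem \ref{main1}, let $|S|<k$, and write $c=\lambda(G-S)$.
If $c \leq C_k$, then the inequality is trivial.
Otherwise every separation $(A,S,B)$ satisfies
$$e_G(A,B)-e_T(A,B) \geq \left(1-\frac{C_k}{c}\right) e_G(A,B) \geq c-C_k.$$
If $c>C_k$ for all such $S$, then all the graphs $(G-E(T))-S$ are connected, which gives the last assertion.
\hfill $\blacksquare$

\bigskip

In the next proof, the orderings and the trees come from two different graphs.
The fragile edges are given a high multiplicity when the orderings are chosen, and they are deleted when the trees are chosen.

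\bigskip

\noindent {\bf Proof of Theorem \ref{main2}:}
Let $c=C_k\ell$, and call an edge fragile if it is $(k,c)$-fragile.
Let $G_0$ be obtained from $G$ by deleting all fragile edges,
and let $G^+$ be obtained from $G$ by replacing each fragile edge with $c$ parallel edges.

\bigskip

\noindent {\bf Claim 1.}\
There are orderings $\pi_s$ of $V(G) \setminus \{s\}$, for $s \in V(G)$, such that
$$\tau \sum_{s \in S} \alt(\pi_s,A) \leq \frac{e_G(A,B)}{8\ell}$$
for every separation $(A,S,B)$ of order less than $k$ with no fragile edge between $A$ and $B$.

\bigskip

\noindent {\bf Proof of Claim 1:}
Let $|S|<k$. Every edge-cut of $G-S$ is nonempty because $G$ is $k$-connected,
so it has at least $c$ edges or contains a fragile edge.
Hence $\lambda(G^+-S) \geq c$.
Take the orderings $\pi_s$ given by Proposition \ref{order} for $G^+$.
If no fragile edge joins $A$ to $B$, then $e_{G^+}(A,B)=e_G(A,B)$, and (\ref{local}) yields
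$$\tau \sum_{s \in S} \alt(\pi_s,A) \leq \frac{\tau(k-1)C_{k-1}}{2C_k\ell}\, e_G(A,B) \leq \frac{e_G(A,B)}{8\ell},$$
since $C_k=4\tau kC_{k-1}$.
$\Box$

\bigskip

\noindent {\bf Claim 2.}\
The graph $G_0$ has edge-disjoint spanning trees $T_1,T_2,\ldots,T_\ell$ such that
\begin{equation} \label{trees}
e_{T_i}(A,B) \leq \frac{e_{G_0}(A,B)}{2\ell} + \tau \sum_{s \in S} \alt(\pi_s,A)
\end{equation}
for every $i$ and every separation $(A,S,B)$.

\bigskip

\noindent {\bf Proof of Claim 2:}
Suppose that $T_1,\ldots,T_{i-1}$ have been chosen, where $1 \leq i \leq \ell$,
and let $H$ be obtained from $G_0$ by deleting their edges.
By (\ref{trees}) with $S=\emptyset$, these trees together contain at most half of each edge-cut of $G_0$.
As $G_0$ is $4\tau\ell$-edge-connected, $H$ is $2\tau\ell$-edge-connected.
Lemma \ref{expand} with $m=2\tau\ell$ gives a spanning tree $T_i$ of $H$ satisfying (\ref{trees}).
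$\Box$

\bigskip

Let $G'=G-\cup_{1 \leq i \leq \ell}E(T_i)$, and let $(A,S,B)$ be a separation of order less than $k$.
If a fragile edge joins $A$ to $B$, then this edge belongs to $G'$.
Otherwise, Claims 1 and 2 give
$$\sum_{1 \leq i \leq \ell} e_{T_i}(A,B) \leq \left(\frac{1}{2}+\frac{1}{8}\right) e_G(A,B) < e_G(A,B),$$
where the last inequality uses $e_G(A,B)>0$.
In both cases $e_{G'}(A,B)>0$. Therefore $G'$ is $k$-connected.
\hfill $\blacksquare$

\bigskip

\noindent {\bf Proof of Corollary \ref{cor2}:}
Theorem \ref{main2} gives edge-disjoint spanning trees $T_1,\ldots,T_{2\ell}$ whose deletion leaves a $k$-connected graph.
We combine them in pairs, as in Jaeger \cite{J}.
Pair up the vertices of odd degree in $T_{2i-1}$, and let $J_i$ be the symmetric difference of the edge sets of the paths in $T_{2i}$
joining the pairs.
Then $E(T_{2i-1}) \cup J_i$ is the edge set of a spanning closed trail $R_i$.
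The trails $R_1,\ldots,R_\ell$ are edge-disjoint and use only edges of the trees, so their deletion leaves a $k$-connected graph.
\hfill $\blacksquare$

\section{Proof of Theorem \ref{main3}}

Let $\pi$ and $\pi_s$, for $s \in V(G)$, be the orderings given by Proposition \ref{order}.
Let $w_1,w_2,\ldots,w_{2t}$ be the vertices of odd degree in $G$, listed in the order $\pi$.
Add $t$ new edges $w_1w_2,w_3w_4,\ldots,w_{2t-1}w_{2t}$ to $G$, and call the resulting graph $G'$.
All degrees in $G'$ are even.
By (A1), for any set $A$, at most $\alt(\pi,A)$ of the new edges have exactly one end in $A$.

At each vertex $s$, list the edges of $G'$ according to $\pi_s$.
Pair the first edge with the second, the third with the fourth, and so on.
Following these pairs partitions $E(G')$ into closed trails.
Orient each of these trails in one of its two directions.
In the resulting orientation $D'$, each pair at each vertex $s$ consists of one arc entering $s$ and one arc leaving $s$.
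Let $D$ be the orientation of $G$ obtained from $D'$ by deleting the new edges.
For disjoint vertex sets $X$ and $Y$, write
$$b(X,Y)=a_{D'}(X,Y)-a_{D'}(Y,X).$$

\bigskip

\noindent {\bf Claim.}\
Every separation $(A,S,B)$ satisfies $|b(A,B)| \leq \sum_{s \in S}\alt(\pi_s,A)$.

\bigskip

\noindent {\bf Proof of Claim:}
Every vertex of $D'$ has equal indegree and outdegree, so
$$b(A,B)+\sum_{s \in S} b(A,\{s\}) = b(A,V(G) \setminus A)=0.$$
Fix $s \in S$ and consider a pair of edges at $s$.
If both edges or neither edge join $s$ to $A$, then the pair contributes $0$ to $b(A,\{s\})$.
If exactly one does, then the pair contributes $1$ or $-1$.
By (\ref{list}), there are at most $\alt(\pi_s,A)$ pairs of the latter kind.
Hence $|b(A,\{s\})| \leq \alt(\pi_s,A)$, and the claim follows.
$\Box$

\bigskip

Let $(A,S,B)$ be a separation of order less than $k$, and write $c=\lambda(G-S)$.
Deleting the new edges changes the imbalance between $A$ and $B$ by at most $\alt(\pi,A)$.
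By the Claim, (\ref{local}) and (\ref{global}),
\begin{eqnarray*}
c\,|a_D(A,B)-a_D(B,A)| & \leq & c\,\alt(\pi,A)+c\sum_{s \in S}\alt(\pi_s,A) \\
& \leq & \frac{C_k+(k-1)C_{k-1}}{2}\, e_G(A,B) \ \leq \ C_k\, e_G(A,B).
\end{eqnarray*}
This is the first assertion of the theorem.
The second is trivial if $c \leq C_k$.
If $c>C_k$, then, since $a_D(A,B)+a_D(B,A)=e_G(A,B)$,
$$a_D(A,B) \geq \frac{1}{2}\left(1-\frac{C_k}{c}\right) e_G(A,B) \geq \frac{c-C_k}{2}$$
for every separation with middle set $S$. Thus $\lambda(D-S) \geq (c-C_k)/2$.
\hfill $\blacksquare$

\bigskip

Under the hypothesis of Corollary \ref{cor3}, this gives $\lambda(D-S)>0$ whenever $|S|<k$.
Hence $D$ is $k$-connected, and the corollary follows.

\section{Hamiltonian Cycles}

We first check that the hypothesis of Corollary \ref{cor2} covers large $k$-connected Dirac graphs.

\begin{proposition} \label{dirac}
Let $k,c \geq 1$, and let $G$ be a simple graph of order $n \geq 12(k+c)$ with $\delta(G) \geq \frac{n}{2}$.
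Then deleting all $(k,c)$-fragile edges from $G$ leaves a graph with edge-connectivity at least $\frac{n}{2}-c-2k(c+2k)$.
\end{proposition}

\noindent {\bf Proof:}
A set of $a$ vertices, where $1 \leq a \leq \frac{n}{2}$, sends at least $a(\frac{n}{2}-a+1) \geq \frac{n}{2}$ edges to its complement.
So $\lambda(G) \geq \frac{n}{2}$, and it suffices to show that there are at most $c+2k(c+2k)$ fragile edges.

Call a separation $(A,S,B)$ {\it small} if $|S|<k$ and $e_G(A,B)<c$.
If there is no small separation, then there is no fragile edge.
Otherwise fix a small separation $(A,S,B)$, and let $(A',S',B')$ be any small separation.
A vertex in one of the four sets $A \cap A'$, $A \cap B'$, $B \cap A'$, $B \cap B'$ has fewer than $2k+2c$ neighbors outside that set.
Each nonempty one of these sets therefore has more than $\frac{n}{2}-2k-2c \geq \frac{n}{3}$ vertices, so at most two are nonempty.
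Each of $A,B,A',B'$ has more than $\frac{n}{2}-k-c>k$ vertices, and so contains a nonempty one.
After exchanging $A'$ and $B'$ if necessary, we thus have $A \cap B' = B \cap A' = \emptyset$.

Let $uv$ be an edge with $u \in A'$ and $v \in B'$. Then $u \in A \cup S$ and $v \in B \cup S$.
If neither end is in $S$, then $uv$ is one of the fewer than $c$ edges between $A$ and $B$.
If $u \in S$, then $u$ has fewer than $c+2k$ neighbors in $B \cup S$, because $B \cup S \subseteq B' \cup S' \cup S$,
and $v$ is one of them.
Symmetrically, if $v \in S$, then $v$ has fewer than $c+2k$ neighbors in $A \cup S$, and $u$ is one of them.
These descriptions do not involve $(A',S',B')$, and they allow at most $c+2k(c+2k)$ edges in total.
\hfill $\blacksquare$

\bigskip

Taking $c=2C_k\ell$, we see that Corollary \ref{cor2} applies to every $k$-connected Dirac graph whose order is at least
a constant multiple of $\ell$, the constant depending on $k$.
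In this dense case the results of \cite{H} give more, namely Hamiltonian cycles.
The next example shows that no such strengthening holds in general, even for Hamiltonian graphs without fragile edges.

\begin{proposition} \label{example}
For any $t \geq 1$, there is a simple $2t$-connected Hamiltonian graph $G$ such that $G-E(H)$ is disconnected
for every Hamiltonian cycle $H$ of $G$.
\end{proposition}

\noindent {\bf Proof:}
Take a complete bipartite graph with parts $I$ and $J$, where $|I|=3t$ and $|J|=2t$, and a disjoint complete graph $Q$ of order $2t$.
Form $G$ by adding a matching $M$ of $2t$ edges between $I$ and $V(Q)$.
After fewer than $2t$ vertices are deleted, the remaining parts of the bipartite graph and of $Q$ are connected,
and some edge of $M$ survives. So $G$ is $2t$-connected.

Cover $I \cup J$ by $t$ disjoint paths, each with three vertices in $I$ and two in $J$, whose ends are the vertices of $I$ covered by $M$.
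These paths, the edges of $M$ and $t$ suitable edges of $Q$ form a Hamiltonian cycle.
On the other hand, any Hamiltonian cycle has $6t$ edges incident with the independent set $I$, and at most $4t$ of them have an end in $J$.
It therefore contains all of $M$, and its deletion separates $Q$ from $I \cup J$.
\hfill $\blacksquare$

\section{Concluding Remarks}

The proofs are constructive apart from the use of Theorem \ref{O}.
The companion preprint \cite{O2} finds the trees of that theorem in polynomial time, again with an absolute constant.
For a graph of order $n$, the recursion in Proposition \ref{order} applies Lemma \ref{expand} only $n^{O(k)}$ times.
So for fixed $k$, the trees and orientations in our theorems can be found in polynomial time.
Although it is NP-complete to decide whether a $k$-connected orientation exists for $k \geq 3$, one can therefore efficiently find either
such an orientation or a set $S$ with $|S|<k$ and $\lambda(G-S) \leq C_k$, for any graph with more than $k$ vertices.

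The constant $C_k$ grows like $k!$ times an exponential, and we do not expect this to be its true order.
For graphs known to be highly vertex-connected, Theorem \ref{GJKV} and its improvements give much better bounds than ours.
In Theorem \ref{main3} the additive term must be at least $k-1$.
To see this, orient a large complete graph of order $n$, choose a vertex of outdegree at most $\frac{n-1}{2}$, and delete $k-1$ other vertices,
including as many of its outneighbors as possible.
For Theorem \ref{main1} we know no reason why the constant should depend on $k$ at all.
If an absolute constant $C$ sufficed, then every $(k+C)$-connected graph would have a spanning tree whose deletion leaves a $k$-connected graph.
This would determine the function in Kriesell's conjecture up to an additive constant.

Finally, our method bounds from above the share of each edge-cut taken by the deleted subgraph, and gives no lower bound.
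It therefore does not show that the deleted subgraph can itself be chosen $k$-connected.
It is natural to ask whether there is a function $c(k)$ such that every graph $G$ with more than $k$ vertices and
$\lambda(G-S) \geq c(k)$ for all $|S|<k$ has two edge-disjoint $k$-connected spanning subgraphs.

\end{document}
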